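\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics for planar matching]
{Sharp asymptotics for planar random matching with rough and degenerate densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expected quadratic cost of matching two samples of size $n$ from a planar density $\rho$ is shown to be asymptotic to $(2\pi n)^{-1}\int\log^+(n\rho)$ in two general situations. The first is that of densities on John domains which satisfy a maximal function condition. It includes all $A_2$ weights and all bounded densities with integrable reciprocal. The second is that of arbitrary log-concave densities. No continuity is required in the first case and no symmetry in the second. Examples show that the integrability conditions obtained are optimal.
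\end{abstract}

\maketitle

\section{Introduction}

The quadratic Wasserstein distance between two probability measures $\alpha$ and $\alpha'$ on $\R^2$ is defined by
$$W_2^2(\alpha,\alpha')=\inf_\pi\int|x-y|^2\,d\pi(x,y),$$
where $\pi$ runs over the couplings of $\alpha$ and $\alpha'$. Let $X_1,Y_1,X_2,Y_2,\dots$ be independent points with a common law $\mu$ of finite second moment, and put $\mu_n=\frac1n\sum_{i\le n}\delta_{X_i}$ and $\mu_n'=\frac1n\sum_{i\le n}\delta_{Y_i}$. The random matching problem asks for the behavior of
$$e_1(n)=\E\,W_2^2(\mu_n,\mu)\qquad\text{and}\qquad e_2(n)=\E\,W_2^2(\mu_n,\mu_n').$$
The second quantity is the expected cost per point of the best pairing of the two samples.

For the uniform measure on the unit square, the order of these costs is $(\log n)/n$, a result that goes back to Ajtai, Koml\'os, and Tusn\'ady \cite{AKT}. Caracciolo, Lucibello, Parisi, and Sicuro \cite{CLPS} predicted the constant by linearizing the Monge--Amp\`ere equation, and Ambrosio, Stra, and Trevisan \cite{AST} proved their prediction. Benedetto and Caglioti \cite{BC} then conjectured that for a regular positive density $\rho$ on a domain $\Omega$ the constant sees only the area,
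\begin{equation}\label{area}
\lim_{n\to\infty}\frac{n}{\log n}\,e_j(n)=\frac{j\,|\Omega|}{4\pi},\qquad j=1,2.
\end{equation}
Ambrosio, Goldman, and Trevisan \cite{AGT} established \eqref{area} when $\Omega$ is a bounded connected Lipschitz domain and $\rho$ is H\"older continuous and bounded away from zero.

Unbounded supports have also received attention. For the Gaussian measure the order is $(\log n)^2/n$, by the work of Ledoux \cite{Led} and Talagrand \cite{Tal}. The constant was found by Caglioti and Pieroni \cite{CP}. Caglioti, Goldman, Pieroni, and Trevisan \cite{CGPT} obtained the constant for a class of rapidly decaying radial densities.

These results leave two questions open. Since the density does not appear in the limit \eqref{area}, how rough or degenerate may it be? And what replaces \eqref{area} for log-concave densities with no symmetry? On the line, Bobkov and Ledoux \cite{BL} showed that $e_1(n)=O(1/n)$ is governed by the finiteness of $\int F(1-F)/\rho$, where $F$ is the distribution function. This suggests that an integrability condition on $1/\rho$, rather than smoothness, should be what matters in the plane. We are not aware of an earlier proof of \eqref{area} even for all measurable densities bounded above and below.

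In this article both questions are answered by the formula
\begin{equation}\label{law}
e_j(n)\sim\frac{j}{4\pi n}\int_{\R^2}\log^+\big(n\rho(x)\big)\,dx,\qquad j=1,2.
\end{equation}
When $\Omega=\{\rho>0\}$ has finite area, \eqref{law} is the same as \eqref{area}, by dominated convergence. We prove it on John domains under a condition that follows from $M\rho/\rho\in L^1(\Omega)$, where $M$ is the Hardy--Littlewood maximal operator, and we prove it for every log-concave density.

\section{Description of the main results}

Let $\Omega\subset\R^2$ be a bounded domain and write $d(x)=\dist(x,\Omega^c)$. It is a John domain with constant $J$ if, for some $x_0\in\Omega$, every $y\in\Omega$ can be joined to $x_0$ by a curve $\gamma$ in $\Omega$, parametrized by arc length, with $\gamma(0)=y$ and $t\le J\,d(\gamma(t))$. Bounded connected Lipschitz domains are examples. We put $\lambda=4J+3$. For a density $\rho$ on $\Omega$, extended by zero, we use the local maximal function
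$$M_\Omega\rho(x)=\sup_{0<t\le\lambda d(x)}\frac1{\pi t^2}\int_{B(x,t)}\rho(y)\,dy .$$

\begin{thm}\label{john}
Let $\Omega$ be a John domain and let $\rho$ be a probability density on $\Omega$, positive almost everywhere, such that
\begin{equation}\label{cond}
\int_\Omega\frac{M_\Omega\rho(x)}{\rho(x)}\,dx<\infty .
\end{equation}
Then \eqref{area} holds.
\end{thm}

The classical maximal theorems turn \eqref{cond} into more familiar hypotheses. A weight $v$ belongs to $A_2$ if the product of the averages of $v$ and $1/v$ over a square is bounded independently of the square.

\begin{cor}\label{classes}
Let $\Omega$ be a John domain, and suppose that $v>0$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $v\in L^s(\Omega)$ and $1/v\in L^t(\Omega)$, where $1<s\le\infty$ and $1/s+1/t\le1$.
\item[(b)] $v$ is the restriction to $\Omega$ of an $A_2$ weight.
\end{enumerate}
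Then \eqref{area} holds for every probability density comparable to $d^\beta v$ with $\beta\ge0$.
\end{cor}

In particular, a bounded density on a John domain satisfies \eqref{area} as soon as $1/\rho$ is integrable. Neither this condition nor the range of exponents in (a) can be improved.

\begin{thm}\label{sharp}
\textup{(a)} Let $\Psi\ge0$ be nondecreasing, with $\Psi(t)/t\to0$ as $t\to\infty$. There is a bounded density $\rho$ on the unit square, positive almost everywhere, with $\Psi(1/\rho)\in L^1$ and
$$\limsup_{n\to\infty}\frac n{\log n}\,e_1(n)=\infty .$$

\textup{(b)} Let $1<s\le\infty$, $0<t<\infty$, and $1/s+1/t>1$. There are a density $\rho$ on the unit disc and a number $c>0$ such that $\rho\in L^s$, $1/\rho\in L^t$, and $e_1(n)\ge n^{-1+c}$ for all large $n$.
\end{thm}

Our second main result allows unbounded supports.

\begin{thm}\label{logconcave}
Formula \eqref{law} holds for every log-concave probability density on $\R^2$.
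\end{thm}

\begin{remk}
The right side of \eqref{law} is invariant under affine maps that preserve area, although the cost is not. For a Gaussian with covariance $\Sigma$ we get $e_1(n)\sim\sqrt{\det\Sigma}\,(\log n)^2/(4n)$. For the density $e^{-x_1-x_2}$ on the positive quadrant we get $e_1(n)\sim(\log n)^3/(24\pi n)$.
\end{remk}

One half of \eqref{area} needs no hypothesis.

\begin{thm}\label{lower}
Let $\mu$ be any probability measure on $\R^2$ with finite second moment, and let $\rho$ be the density of its absolutely continuous part. Then
$$\liminf_{n\to\infty}\frac n{\log n}\,e_j(n)\ge\frac{j\,|\{\rho>0\}|}{4\pi},\qquad j=1,2.$$
\end{thm}

\begin{remk}
Theorem \ref{sharp} concerns conditions on the size of $\rho$ and $1/\rho$. We do not claim that \eqref{cond} is necessary for an individual density to satisfy \eqref{area}.
\end{remk}

As in \cite{AST}, the upper bounds come from the dynamic formulation of optimal transport, and the lower bounds from test functions with small Hessian. The difference is that we use no regularity theory for the operator $\operatorname{div}(\rho\nabla\,\cdot\,)$. Each sample point is instead given an explicit flow, which is dominated by the Riesz kernel $|x-y|^{-1}$ and has the exact Coulomb singularity. The variance of the total flow is bounded pointwise in terms of $M_\Omega\rho$, and the sharp constant then comes from the Lebesgue differentiation theorem.

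Section \ref{transport} contains the notation and a general upper estimate. In Section \ref{lowerbounds} we establish a general lower estimate and deduce Theorem \ref{lower}. Theorem \ref{john} and Corollary \ref{classes} are proved in Section \ref{johnproof}, and Theorem \ref{logconcave} in Section \ref{lcproof}. The examples for Theorem \ref{sharp} are given in Section \ref{examples}.

\section{Constants in the transport estimate}\label{transport}

We write $\alpha(u)=\int u\,d\alpha$, and $\langle u\rangle_B$ for the Lebesgue average of $u$ over $B$. If $\mu(P)>0$, then $\mu_P$ is $\mu$ conditioned on $P$. Test functions $u$ belong to $C_c^\infty(\R^2)$. In quotients we use the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Since $W_2^2$ is convex in each argument, $e_1(n)\le e_2(n)$.

We will need the following form of the Benamou--Brenier inequality, see \cite[Theorem 8.3.1]{AGS}. Let $\alpha_0,\alpha_1$ be probability densities with bounded support. If $G$ is an integrable vector field with $\int\nabla u\cdot G=\int u(\alpha_1-\alpha_0)$ for all $u$, then
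\begin{equation}\label{BB}
W_2(\alpha_0,\alpha_1)\le\int_0^1\left(\int\frac{|G|^2}{(1-s)\alpha_0+s\alpha_1}\,dx\right)^{1/2}ds .
\end{equation}

Let $\mu=\rho\,dx$ be a probability measure. Let $\Pc$ be a finite family of disjoint bounded Borel sets, called cells, with $0<\mu(P)\le1/2$ and $\sum_P\mu(P)=1$. Suppose that we are given integrable vector fields $\Phi_P$ such that, for all $u$,
\begin{equation}\label{source}
\int\nabla u\cdot(\Phi_P-\Phi_{P'})\,dx=\mu_P(u)-\mu_{P'}(u),\qquad P,P'\in\Pc .
\end{equation}
We set
$$\sigma^2(x)=\sum_P\mu(P)|\Phi_P(x)|^2,\qquad E=\int\frac{\sigma^2}\rho\,dx,\qquad H=\sum_P\mu(P)(\diam P)^2,$$
and we denote the part of the energy that lies in sparsely sampled cells by
$$E_T=\sum_{P:\ n\mu(P)<T}\ \int_P\frac{\sigma^2}\rho\,dx .$$

\begin{prop}\label{upper}
If $E<\infty$, then for $T\ge16$ and $j=1,2$,
$$\sqrt{n\,e_j(n)}\le\sqrt{jE}+C\left(\sqrt{nH}+T^{-1/8}\sqrt E+T^{1/8}\sqrt{E_T}\right),$$
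where $C$ is an absolute constant. In particular, suppose that the data depend on $n$ and that
\begin{equation}\label{three}
E\le(1+o(1))a_n,\qquad nH=o(a_n),\qquad E_T=o(a_n)\ \text{ for each fixed }T.
\end{equation}
Then $n\,e_j(n)\le(j+o(1))a_n$.
\end{prop}

\begin{proof}
Let $g=\mu_n(P)/\mu(P)$ on each cell $P$, and let
$$F=\sum_P\big(\mu_n(P)-\mu(P)\big)\Phi_P .$$
If $j=2$, define $g'$ and $F'$ in the same way from $\mu_n'$. If $j=1$, put $g'=1$ and $F'=0$. By \eqref{source} we have $\int\nabla u\cdot F=\int u(g-1)\rho$. Also, $F(x)$ is an average of $n$ independent centered vectors of variance at most $\sigma^2(x)$. Therefore
\begin{equation}\label{var}
\E|F|^2\le\sigma^2/n,\qquad\E|F-F'|^2\le j\sigma^2/n .
\end{equation}
Moving mass inside the cells gives $\E\,W_2^2(\mu_n,g\rho)\le H$.

Put $\delta=T^{-1/4}$, $\alpha=((1-\delta)g+\delta)\rho$, and $\alpha'=((1-\delta)g'+\delta)\rho$. We apply \eqref{BB} to $g\rho$ and $\alpha$, with $G=-\delta F$. The denominator is at least $s\delta\rho$, so
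$$\E\,W_2^2(g\rho,\alpha)\le4\delta\,\E\int\frac{|F|^2}\rho\le\frac{4\delta E}n .$$
The same bounds hold for the second measure, and it remains to compare $\alpha$ with $\alpha'$. Both are at least $\delta\rho$. They are at least $(1-\delta)\rho$ outside the random set $Z=\{\min(g,g')<1-\delta\}$. Hence \eqref{BB}, with $G=(1-\delta)(F'-F)$, gives
\begin{equation}\label{middle}
W_2^2(\alpha,\alpha')\le\int\frac{|F-F'|^2}\rho\,\big(1+\delta^{-1}\chi_Z\big)\,dx .
\end{equation}

Fix a point $x$ in a cell $P$ whose mass $p=\mu(P)$ satisfies $np\ge T$. Let $N=n\mu_n(P)$ and $\zeta=(N-np)/\sqrt{np}$. Define $\zeta'$ similarly, with $\zeta'=0$ if $j=1$. Consider the value at $x$ of the field attached to the cell that contains $X_1$, and let $z$ and $v$ be its mean and variance conditionally on $X_1\notin P$. The decomposition of the variance gives
$$p(1-p)|\Phi_P(x)-z|^2+(1-p)v\le\sigma^2(x).$$
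Since $p\le1/2$, it follows that
$$\E\big[|F(x)|^2\,\big|\,N\big]=\frac{(N-np)^2}{n^2}|\Phi_P(x)-z|^2+\frac{n-N}{n^2}\,v\le\frac{2\sigma^2(x)}n(\zeta^2+1).$$
Now $\chi_Z(x)\le(\zeta^2+\zeta'^2)/(\delta^2np)$ and $\E\zeta^4\le4$. We conclude that
$$\E\big[|F(x)-F'(x)|^2\chi_Z(x)\big]\le\frac{C\sigma^2(x)}{n\,\delta^2T}.$$
On the cells with $n\mu(P)<T$ we use only \eqref{var}. Taking expectations in \eqref{middle},
$$n\,\E\,W_2^2(\alpha,\alpha')\le jE+CT^{-1/4}E+2T^{1/4}E_T .$$
The triangle inequality gives the first assertion. For the second, let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Proof of the lower bounds}\label{lowerbounds}

All our lower bounds, including those in the examples, come from one duality estimate.

\begin{lem}\label{dual}
Let $0<\eps<1$ and let $n$ be large in terms of $\eps$. Let $K(x,y)$ be a Borel function, of class $C^3$ in $x$, that vanishes for $|x|\ge2n$ and satisfies
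$$|K|+|\nabla_x^3K|\le n^5,\qquad|\nabla_x^2K|\le n^{1-\eps},\qquad\sup_x\int|\nabla_x^2K(x,y)|^2\,d\mu(y)\le n^{1-\eps}.$$
Put
$$D=\int K(y,y)\,d\mu(y)-\iint K\,d\mu\,d\mu,\qquad S=\iint|\nabla_xK|^2\,d\mu\,d\mu .$$
Then $\omega=n\,e_j(n)$ satisfies
\begin{equation}\label{dualineq}
jD\le\sqrt{jS\omega}+2n^{-\eps/4}\omega+n^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu'=\mu$ if $j=1$ and $\mu'=\mu_n'$ if $j=2$. Set $\nu=\mu_n-\mu'$ and $\phi(x)=\int K(x,y)\,d\nu(y)$. By independence,
$$\E\,\nu(\phi)=jD/n,\qquad\E\int|\nabla\phi|^2\,d\mu\le jS/n .$$

Let $\eta=n^{-\eps/4}$. Each entry of $\nabla^2\phi(x)$ is a sum of independent centered variables bounded by $2n^{-\eps}$, with total variance at most $2n^{-\eps}$. By Bernstein's inequality, its absolute value exceeds $\eta/8$ with probability at most $2\exp(-cn^{\eps/2})$. We use this on an $n^{-7}$-net of $B(0,2n)$, together with the bound $|\nabla^3\phi|\le2n^5$. It follows that $\|\nabla^2\phi\|_\infty\le\eta$ outside an event of probability at most $n^{-10}$. That event contributes at most $4n^{-5}$ to $\E\,\nu(\phi)$.

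When $\|\nabla^2\phi\|_\infty\le\eta$, Taylor's formula and optimal couplings give
\begin{align*}
\nu(\phi)&\le\|\nabla\phi\|_{L^2(\mu_n)}W_2(\mu_n,\mu')+\tfrac\eta2W_2^2(\mu_n,\mu'),\\
\|\nabla\phi\|_{L^2(\mu_n)}&\le\|\nabla\phi\|_{L^2(\mu)}+\eta\,W_2(\mu_n,\mu).
\end{align*}
We obtain \eqref{dualineq} by taking expectations and using the Cauchy--Schwarz inequality and $e_1\le e_j$.
\end{proof}

The lemma will be applied to truncations of the logarithm. Fix a smooth nonincreasing function $\psi$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $0<r<R$ define
$$k_{r,R}(z)=\frac1{2\pi}\int_r^R\psi(|z|/t)\,\frac{dt}t .$$
Then
\begin{equation}\label{k0}
0\le k_{r,R}(z)\le\frac1{2\pi}\log^+\frac R{\max(|z|,r)},\qquad k_{r,R}(0)=\frac1{2\pi}\log\frac Rr .
\end{equation}
The radial derivative is $(\psi(|z|/r)-\psi(|z|/R))/(2\pi|z|)$. Hence the derivatives of $k_{r,R}$ vanish unless $r/2<|z|<R$, and
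\begin{equation}\label{k1}
|\nabla k_{r,R}(z)|\le\frac1{2\pi|z|},\qquad|\nabla^qk_{r,R}(z)|\le\frac C{|z|^q},\quad q=2,3.
\end{equation}
We also record that, by Fubini's theorem,
\begin{equation}\label{parts}
\int_{r\le|x-y|<R}\frac{d\mu(x)}{|x-y|^2}\le\frac{\mu(B(y,R))}{R^2}+2\int_r^R\frac{\mu(B(y,t))}{t^3}\,dt .
\end{equation}

\begin{prop}\label{lowerprop}
Fix $0<\eps<1/10$ and $b>0$. Let $A_n\subset B(0,n)$ be Borel sets on which $\mu$ coincides with $\rho\,dx$. Suppose that for all large $n$, all $y\in A_n$, and $0<t\le n^{-\eps}$,
$$n^{-1+6\eps}\le\rho(y)\le b,\qquad\mu(B(y,t))\le(1+\eps)\pi t^2\rho(y).$$
If
$$D_n=\frac1{4\pi}\int_{A_n}\log\big(n^{1-4\eps}\rho(y)\big)\,dy$$
tends to infinity, then $\liminf n\,e_j(n)/D_n\ge j/(1+\eps)$.
\end{prop}

\begin{proof}
Let $R=n^{-\eps}$ and $r(y)=n^\eps(n\rho(y))^{-1/2}$. For large $n$ we have $n^{-1/2}\le r(y)\le n^{-2\eps}$ on $A_n$. Write $k_y=k_{r(y),R}$ and take
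$$K(x,y)=\chi_{A_n}(y)\,\frac{k_y(x-y)}{\rho(y)} .$$
By \eqref{k1}, $|\nabla_x^2K|\le Cn^{1-2\eps}$ and
$$\int|\nabla_x^2K(x,y)|\,d\mu(y)\le C\int_{n^{-1/2}/2<|z|<1}\frac{dz}{|z|^2}\le C\log n .$$
Also $|K|+|\nabla_x^3K|\le Cn^2$, so Lemma \ref{dual} applies.

Observe that $\int_{A_n}k_y(0)\,dy=D_n$, and that $k_y(0)\to\infty$ uniformly in $y\in A_n$. Since $\mu(B(y,R))\le2\pi bR^2$ on $A_n$, we have $D=(1-o(1))D_n$. By \eqref{k1} and \eqref{parts},
$$\int|\nabla k_y(x-y)|^2\,d\mu(x)\le(1+\eps)\rho(y)\big(k_y(0)+C\big),$$
so $S\le(1+\eps+o(1))D_n$. The result follows on dividing \eqref{dualineq} by $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Z$ be a Borel set of zero area that carries the singular part of $\mu$. For an integer $b$, let $A^{(b)}$ consist of the points $y\in B(0,b)\setminus Z$ such that $1/b\le\rho(y)\le b$ and $\mu(B(y,t))\le(1+\eps)\pi t^2\rho(y)$ for all $t\le1/b$. By the differentiation theorem for measures, these sets increase to $\{\rho>0\}$ up to a null set. Proposition \ref{lowerprop}, with $A_n=A^{(b)}$, gives
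$$\liminf_{n\to\infty}\frac n{\log n}\,e_j(n)\ge\frac{1-4\eps}{1+\eps}\cdot\frac{j\,|A^{(b)}|}{4\pi}.$$
Let $b\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Proof of the sharp asymptotics on John domains}\label{johnproof}

We first construct the flows. Averaging over discs that travel along John curves is a known way to solve the divergence equation, see Acosta, Dur\'an, and Muschietti \cite{ADM}. Here the disc grows about a fixed center before it starts to move. This is what produces the constant $1/(2\pi)$.

\begin{lem}\label{flows}
Let $\Omega$ be a John domain with constant $J$. There are a disc $B_0$ and a Borel family of vector fields $\Phi_y$, $y\in\Omega$, vanishing outside $\Omega$, such that
$$\int\nabla u\cdot\Phi_y\,dx=u(y)-\langle u\rangle_{B_0}$$
for all $u$ and, for $x\in\Omega$,
\begin{equation}\label{flowbound}
|\Phi_y(x)|\le\left(\frac1{2\pi|x-y|}+\frac{C_J}{d(x)}\right)\chi_{\{|x-y|<\lambda d(x)\}} .
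\end{equation}
\end{lem}

\begin{proof}
Take a dense sequence $(y_i)$ in $\Omega$ and a John curve for each $y_i$. Let $\gamma_y$ be the segment from $y$ to the first $y_i$ with $|y-y_i|<d(y)/2$, followed by the curve of $y_i$. This family is Borel. The segment is shorter than $d(y_i)$, and $d(y_i)\le(J+1)d$ at every point of the curve of $y_i$. It follows that $t\le J'd(\gamma_y(t))$ for all $t$, with $J'=2J+1$.

If $c(t)$ and $r(t)>0$ are Lipschitz, then for almost every $t$,
$$\frac d{dt}\langle u\rangle_{B(c,r)}=\frac1{\pi r^2}\int_{B(c,r)}\nabla u(x)\cdot\Big(c'+r'\,\frac{x-c}r\Big)dx .$$
We integrate this identity first along the discs $B(y,r)$ with $0<r\le d(y)/2$. We then integrate it along the discs with $c=\gamma_y(t)$ and $r=d(c)/2$, the last of which is $B_0=B(x_0,d(x_0)/2)$. This gives the required identity with
$$-\Phi_y(x)=\int_0^{d(y)/2}\frac{x-y}{\pi r^3}\,\chi_{B(y,r)}(x)\,dr+\int\Big(c'+r'\,\frac{x-c}r\Big)\frac{\chi_{B(c,r)}(x)}{\pi r^2}\,dt .$$

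The first term has length at most $1/(2\pi|x-y|)$. It vanishes unless $|x-y|<d(y)/2$, in which case $|x-y|<d(x)$. In the second term, $x\in B(c,r)$ forces $d(x)/3<r<d(x)$. Hence $t\le2J'd(x)$ and $|x-y|<(2J'+1)d(x)=\lambda d(x)$. The second term therefore has length at most $27J'/(\pi d(x))$.
\end{proof}

\begin{lem}\label{variance}
Let $\mu=\rho\,dx$ be a finite measure on a John domain $\Omega$. Let $\Pc$ consist of the pieces of positive mass cut from $\Omega$ by a square grid of mesh $h$, and put $\Phi_P=\int\Phi_y\,d\mu_P(y)$. Then, for $x\in\Omega$,
$$\sum_P\mu(P)|\Phi_P(x)|^2\le C_JM_\Omega\rho(x)+\frac1{2\pi}\int_{h<t<\lambda d(x)}\langle\rho\rangle_{B(x,t)}\,\frac{dt}t .$$
\end{lem}

\begin{proof}
Write $m=M_\Omega\rho(x)$ and $B=B(x,\lambda d(x))$. At most nine cells meet $B(x,h)$. For these we use Hedberg's pointwise estimate for the Riesz potential \cite{Hed}, which takes the form
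$$\int_{P\cap B}\frac{d\mu(y)}{|x-y|}\le\int_0^\infty\min\big(\pi mt^2,\mu(P)\big)\frac{dt}{t^2}=2\sqrt{\pi m\,\mu(P)} .$$
By \eqref{flowbound}, $|\Phi_y(x)|\le C_J\chi_B(y)/|x-y|$. So each of these cells contributes at most $C_Jm$.

By Jensen's inequality, the other cells contribute at most
$$\int_{B\setminus B(x,h)}\left(\frac1{2\pi|x-y|}+\frac{C_J}{d(x)}\right)^2d\mu(y).$$
We expand the square. The two terms that contain $d(x)$ are at most $C_Jm$, because $\int_B|x-y|^{-1}d\mu(y)\le2\pi m\lambda d(x)$ and $\mu(B)\le\pi m\lambda^2d(x)^2$. The remaining term is estimated by \eqref{parts}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{john}]
In view of Theorem \ref{lower}, it suffices to verify \eqref{three} with $a_n=|\Omega|(\log n)/(4\pi)$. We use the cells and fields of Lemma \ref{variance}, with $h$ defined by $nh^2=\sqrt{\log n}$. They satisfy \eqref{source}, all cells have mass at most $1/2$ for large $n$, and $nH\le2\sqrt{\log n}$.

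Since $\log(1/h)\sim\frac12\log n$, Lemma \ref{variance} gives
$$\frac{\sigma^2(x)}{\rho(x)\log n}\le C\,\frac{M_\Omega\rho(x)}{\rho(x)}$$
with $C$ independent of $n$ and $x$. The right side is integrable by \eqref{cond}. At almost every $x\in\Omega$ the averages $\langle\rho\rangle_{B(x,t)}$ converge to $\rho(x)>0$ as $t\to0$, so the same lemma gives
$$\limsup_{n\to\infty}\frac{\sigma^2(x)}{\rho(x)\log n}\le\frac1{4\pi}.$$
By the reverse Fatou lemma, $E\le(1+o(1))a_n$.

Finally, at almost every $x\in\Omega$ the cell $P$ containing $x$ satisfies $n\mu(P)\sim\rho(x)\sqrt{\log n}\to\infty$. Dominated convergence gives $E_T=o(\log n)$ for each fixed $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
On $B(x,\lambda d(x))$ we have $d\le(1+\lambda)d(x)$. Hence $M_\Omega\rho/\rho\le CM(v\chi_\Omega)/v$. In case (a) this function is integrable by H\"older's inequality and the boundedness of $M$ on $L^s$. In case (b) the weight $1/v$ also belongs to $A_2$, so $M$ is bounded on $L^2(v^{-1})$ by Muckenhoupt's theorem \cite{Mu}. Therefore
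$$\int_\Omega\frac{M(v\chi_\Omega)}v\le\left(\int\frac{M(v\chi_\Omega)^2}v\right)^{1/2}\left(\int_\Omega\frac1v\right)^{1/2}\le C\left(\int_\Omega v\int_\Omega\frac1v\right)^{1/2},$$
which is finite.
\end{proof}

\section{Proof of the sharp asymptotics for log-concave densities}\label{lcproof}

We will use Bobkov's Poincar\'e inequality \cite{Bob}. It states that every log-concave probability measure $\alpha$ satisfies
\begin{equation}\label{poincare}
\int|u-\alpha(u)|^2\,d\alpha\le C\int|x-z|^2\,d\alpha(x)\int|\nabla u|^2\,d\alpha
\end{equation}
for every point $z$, with an absolute constant $C$. As in \cite{AGT,CGPT}, the leading term will come from small squares on which the density is nearly constant. Inequality \eqref{poincare} controls everything else.

\begin{proof}[Proof of Theorem \ref{logconcave}]
Constants may now depend on $\mu$. Write $\rho=\rho_0e^{-U}$, where $U:\R^2\to[0,\infty]$ is convex and $\inf U=0$. Integrability implies $U(x)\ge c|x|-C$. After a translation, $U$ is bounded near the origin. Put
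$$L=\log n,\qquad\Lambda=\int\log^+(n\rho)\,dx,\qquad V=\operatorname{int}\{U<3L\}.$$
We begin with three facts about the convex set $V$, valid for large $n$.

By the Brunn--Minkowski inequality, $|\{U<s\}|^{1/2}$ is concave for $s>0$. Hence $|\{U<s\}|\ge(s/3L)^2|V|$ for $s\le3L$, and
\begin{equation}\label{size}
\Lambda=\int_0^{L+\log\rho_0}|\{U<s\}|\,ds\ge cL|V| .
\end{equation}
Next, $V$ contains a fixed disc about the origin. Comparing $V$ with its dilates, we get
\begin{equation}\label{layer}
|\{x:\dist(x,\partial V)\le t\}|\le Ct|V|,\qquad0<t\le2 .
\end{equation}
Lastly, $U$ is convex and $0\le U\le3L$ on $V$. Therefore, almost everywhere,
\begin{equation}\label{lip}
|\nabla U(x)|\le6L^3\qquad\text{when }\dist(x,V^c)\ge L^{-2}/2 .
\end{equation}

\smallskip
\noindent{\it The lower bound.} Let
$$A_n=\{y:\ \dist(y,V^c)\ge L^{-2},\ \rho(y)\ge n^{-1+6\eps}\}.$$
By \eqref{lip}, these sets satisfy the conditions of Proposition \ref{lowerprop} for large $n$. The function $\log^+(n\rho)$ vanishes almost everywhere outside $V$. So \eqref{size} and \eqref{layer} give
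$$4\pi D_n\ge\Lambda-10\eps L|V|-CL^{-1}|V|\ge(1-C\eps-o(1))\Lambda .$$
As $\eps$ is arbitrary, $n\,e_j(n)\ge(j-o(1))\Lambda/(4\pi)$.

\smallskip
\noindent{\it The upper bound.} Let $\tilde\mu=\mu_V$, with density $\tilde\rho$. Since $e^{-U}\le n^{-2}e^{-U/3}$ almost everywhere outside $V$, we have $\int_{V^c}(1+|x|^2)\,d\mu\le Cn^{-2}$. Thus $W_2(\mu,\tilde\mu)\le C/n$. By coupling the samples, we see that replacing $\mu$ by $\tilde\mu$ changes $\sqrt{e_j(n)}$ by at most $C/n$. It is therefore enough to verify \eqref{three} for $\tilde\mu$, with $a_n=\Lambda/(4\pi)$. Sets of $\tilde\mu$-measure zero are discarded in what follows.

Let $\ell$ be the power of $2$ with $L^{-4}\le\ell<2L^{-4}$, and consider the dyadic squares $R$ of side $\ell$ that meet $V$. Put $\rho_R=\tilde\mu(R)/|R|$, and let $h_R\le\ell$ be the largest power of $2$ such that $n\rho_Rh_R^2<4\sqrt L$. The cells are obtained by dividing each $R$ into squares of side $h_R$. By \eqref{layer},
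$$nH\le\sum_R2n\rho_Rh_R^2|R|\le C\sqrt L\,|V|=o(\Lambda).$$
Note that
\begin{equation}\label{cellsize}
h_R<\ell\quad\Longrightarrow\quad n\rho_Rh_R^2\ge\sqrt L .
\end{equation}
In particular, at most $CL$ dyadic generations separate $R$ from its cells.

We call $R$ principal if $h_R<\ell$ and $\dist(R,V^c)\ge L^{-2}$. By \eqref{lip}, on a principal square both $\rho$ and $\tilde\rho$ equal $(1+o(1))\rho_R$, uniformly in $R$. By \eqref{layer}, the squares with $h_R<\ell$ that are not principal have total area at most $CL^{-2}|V|$.

We now form a tree. Its root is $\R^2$, the children of the root are the dyadic squares of side $1$, and the tree continues by dyadic subdivision. A branch ends when it reaches a principal square or a cell. Let $Q'$ be a child of $Q$. The measure $\tilde\mu_Q$ is log-concave, and the second moment of $\tilde\mu$ is bounded in $n$. Hence \eqref{poincare} gives
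$$\tilde\mu(Q')\,|\tilde\mu_{Q'}(u)-\tilde\mu_Q(u)|^2\le\int_Q|u-\tilde\mu_Q(u)|^2\,d\tilde\mu\le C|Q'|\int_Q|\nabla u|^2\,d\tilde\mu .$$
By the Riesz representation theorem, there is a unique $v_{Q'}$ in the closure of the gradients in $L^2(Q,\tilde\mu)$ such that the field $G_{Q'}=\tilde\rho\,v_{Q'}\chi_Q$ satisfies
$$\int\nabla u\cdot G_{Q'}=\tilde\mu_{Q'}(u)-\tilde\mu_Q(u)$$
for all $u$. Moreover $\tilde\mu(Q')\int|G_{Q'}|^2/\tilde\rho\le C|Q'|$. Uniqueness implies $\sum_{Q'}\tilde\mu(Q')G_{Q'}=0$, where the sum is over the children of $Q$.

For a cell $P$, let $\Phi_P^0$ be the sum of $G_{Q'}$ over the squares $Q'$ of the tree that contain $P$. If $P$ is chosen with probability $\tilde\mu(P)$, the terms of this sum are martingale differences with values in $L^2(dx/\tilde\rho)$. Consequently
\begin{equation}\label{rest}
E^0:=\sum_P\tilde\mu(P)\int\frac{|\Phi_P^0|^2}{\tilde\rho}\le C\sum_{Q'}|Q'|\le C|V|\big(\log L+L\cdot L^{-2}\big)=o(\Lambda).
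\end{equation}
Here the first term counts the $O(\log L)$ generations of side at least $\ell$, and the second counts the smaller squares.

If $P$ lies in a principal square $R$, we take the fields $\Phi_y$ of Lemma \ref{flows} for the interior of $R$ and put
$$\Phi_P^1=\int\Phi_y\,d\tilde\mu_P(y)-\int\Phi_y\,d\tilde\mu_R(y).$$
For all other cells we put $\Phi_P^1=0$. Then $\Phi_P=\Phi_P^0+\Phi_P^1$ satisfies $\int\nabla u\cdot\Phi_P=\tilde\mu_P(u)-\tilde\mu(u)$, which gives \eqref{source}.

All squares have the same John constant, and subtracting the mean does not increase a second moment. Thus Lemma \ref{variance} and \eqref{cellsize} give, for $x$ in a principal square $R$,
\begin{align*}
\frac1{\tilde\rho(x)}\sum_P\tilde\mu(P)|\Phi_P^1(x)|^2&\le C+\frac{1+o(1)}{2\pi}\log\frac\ell{h_R}\\
&\le C+\frac{1+o(1)}{4\pi}\log^+\big(n\rho(x)\big).
\end{align*}
The fields $\Phi_P^1$ vanish outside the principal squares. Integrating, and using \eqref{size}, \eqref{rest}, and Minkowski's inequality, we obtain $E\le(1+o(1))\Lambda/(4\pi)$.

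By \eqref{cellsize}, the cells inside principal squares satisfy $n\tilde\mu(P)\ge\sqrt L/2$. So for fixed $T$ and large $n$ only the fields $\Phi_P^0$ contribute to $E_T$, and $E_T\le E^0=o(\Lambda)$. This verifies \eqref{three} and completes the proof.
\end{proof}

\section{Examples}\label{examples}

We prove Theorem \ref{sharp} by applying Lemma \ref{dual} with $j=1$ and $\eps=1/2$. As before, $\omega=n\,e_1(n)$.

For part (a) we insert thin walls of low density into $\Omega=(0,1)^2$. Choose $\theta_i\downarrow0$ so fast that $\beta_i=i\theta_i$ satisfies
$$\beta_i\le2^{-i-2},\qquad\beta_i\Psi(1/\theta_i)\le2^{-i},\qquad i\ge1.$$
Let $m_i=\lceil1/\beta_i\rceil$. Let $\Gamma_i$ be the set of $x\in\Omega$ for which the fractional part of $m_ix_1$ or of $m_ix_2$ is at most $\beta_i$, so that $|\Gamma_i|\le2\beta_i$. Define
$$v(x)=\inf\big(\{1\}\cup\{\theta_i:x\in\Gamma_i\}\big),\qquad\rho=v\Big/\int_\Omega v .$$
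Then $v\le\rho\le2v$, and $v>0$ almost everywhere by the Borel--Cantelli lemma. Moreover,
$$\int_\Omega\Psi(1/\rho)\le\Psi(1)+2\sum_i\beta_i\Psi(1/\theta_i)<\infty .$$

Fix a large $i$, drop it from the subscripts, and let $n=m^{20}$. Choose a smooth nondecreasing function $\tau$ on $\R$ that fixes the multiples of $1/m$ and varies only where the fractional part of $mt$ is at most $\beta$. We can arrange that $|\tau^{(q)}|\le C\beta^{-q}m^{q-1}$ for $q=1,2,3$. Put $\Theta(x)=(\tau(x_1),\tau(x_2))$ and
$$K(x,y)=\chi_\Omega(y)\,k_{10/m,\,1}\big(\Theta(x)-\Theta(y)\big).$$
By the chain rule, $|\nabla_x^qK|\le Cm^{2q}$ for $q=1,2,3$, so Lemma \ref{dual} applies.

The numbers $|\Theta(x)-\Theta(y)|$ and $|x-y|$ differ by at most $3/m$. Since $\rho\le2$, \eqref{k0} gives $D\ge\frac1{2\pi}\log m-C$. For $x\in\Omega$, \eqref{k1} gives
$$|\nabla_xK(x,y)|\le\frac C{\beta|x-y|}\,\chi_\Gamma(x)\,\chi_{\{|x-y|\ge2/m\}} .$$
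Hence $S\le C\beta^{-2}\mu(\Gamma)\log m\le C(\theta/\beta)\log m=C(\log m)/i$. Inequality \eqref{dualineq} now yields
$$\omega\ge c\min\big(i\log n,\ n^{1/8}\big).$$
Letting $i\to\infty$ proves (a).

For part (b) we separate annuli of high density by annuli of low density. Since $2/s+2/t>2$, we can choose $a\in[0,2)$ and $b>0$ with
$$a+b=2+\gamma,\qquad0<\gamma<1,$$
such that $|x|^{-a}\in L^s$ and $|x|^{-b}\in L^t$ on the unit disc. On the annulus $2^{-i-1}<|x|\le2^{-i}$, $i\ge0$, let $\rho(x)=c_0|x|^{-a}$ if $i$ is even and $\rho(x)=c_0|x|^b$ if $i$ is odd, where $c_0$ normalizes the mass. Then $\rho\in L^s$ and $1/\rho\in L^t$.

Given a large $n$, choose an odd $i$ such that $\ell=2^{-i}$ is comparable to $n^{-1/100}$. Take $K(x,y)=u(x)u(y)$ with $u(x)=\psi(|x|/\ell)$. The hypotheses of Lemma \ref{dual} hold because $|\nabla^qu|\le C\ell^{-q}$. Here $D$ is the variance of $u$, and $\nabla u$ is supported in an annulus of low density. Therefore
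$$D\ge c\,\ell^{2-a},\qquad S=\mu(u^2)\int|\nabla u|^2\,d\mu\le C\ell^{2-a+b}.$$
It follows from \eqref{dualineq} that
$$\omega\ge c\min\big(\ell^{-\gamma},\ n^{1/8}\ell^2\big)\ge c\,n^{\gamma/100},$$
which proves (b).

\end{document}
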